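\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Probe}{\textnormal{\textsc{Probe}}}

\title{Negative Real-Weight Shortest Paths\\ without Betweenness Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This paper gives a short, self-contained proof of Fineman's theorem that
  single-source shortest paths with real edge weights admits a Las Vegas
  algorithm running in $\Ot(mn^{8/9})$ time with high probability. The
  bound obtained is $\Ot(mn^{5/6})$. Two stages of the earlier proofs,
  betweenness reduction and the construction of remote sets, are replaced
  by one exchange of subpaths and one explicit price function. The only
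  outside result needed is Dijkstra's algorithm.
\end{abstract}

\section{Introduction}

In the single-source shortest paths (SSSP) problem, we are given a directed
graph $G=(V,E,w)$ with $n$ vertices, $m$ edges and weights
$w:E\to\mathbb{R}$, together with a source $s$. The task is to report that
$G$ has a negative-weight cycle or, if it has none, to compute the distance
from $s$ to each vertex. Weights may be added, subtracted and compared at
unit cost.

The Bellman--Ford algorithm~\cite{Bel58,For56} takes $O(mn)$ time.
Dijkstra's algorithm~\cite{Dij59} with a binary heap takes
$O((m+n)\log n)$ time, but needs nonnegative weights. For integer weights,
scaling gives faster algorithms~\cite{Gol95,BNW22} whose running times
depend on the size of the weights.

Fineman~\cite{Fin24} was the first to beat $O(mn)$ for real weights, with a
bound of $\Ot(mn^{8/9})$. Huang, Jin and Quanrud~\cite{HJQ25} reached
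$\Ot(mn^{4/5})$, and further refinements followed~\cite{HJQ26,QT25}. A
second line of work, based on repeated shortcutting and
recursion~\cite{LLRZ25,LLZ26,KS26}, led to the $m^{1+o(1)}$ bound of Hair,
Li, Li and Zhang~\cite{HLLZ26}. All of these algorithms rely on
\emph{betweenness reduction}, a preparatory reweighting after which few
vertices lie on few-hop negative walks between any given pair.

The aim here is a simple proof rather than a record bound. Since
$5/6<8/9$, the following theorem contains the main theorem of~\cite{Fin24}.

\begin{theorem}\label{thm:main}
  SSSP on directed graphs with real weights has a Las Vegas algorithm whose
  running time is $\Ot(mn^{5/6})$ with high probability.
\end{theorem}

\subsection{Preliminaries}

The notation $\Ot$ hides factors polylogarithmic in $n$. ``With high
probability'' means with failure probability $O(n^{-C})$ for any desired
constant $C$. Graphs may have loops and parallel edges. A \defn{hop} is an
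edge of negative weight, and a \defn{negative vertex} is the tail of a hop.
For a set $X$ of negative vertices, $G^X$ is the subgraph of $G$ on $V$
consisting of all nonnegative edges and the hops with tail in $X$.

\paragraph{Price functions.}
For $\phi:V\to\mathbb{R}$, the graph $G_\phi$ has the weights
$w_\phi(u,v)=w(u,v)+\phi(u)-\phi(v)$, as in Johnson~\cite{Joh77}. The weight
of every $a$-to-$b$ walk changes by $\phi(a)-\phi(b)$, so shortest paths and
cycle weights are preserved. Call $\phi$ \defn{feasible} for a graph if it
makes every edge nonnegative. If $\phi$ is feasible for $G^X$, we say that
it \defn{eliminates} $X$. In that case every negative vertex of $G_\phi$ is
a negative vertex of $G$ outside $X$.

\paragraph{A simplifying assumption.}
It suffices to find a feasible price function or detect a negative cycle,
since Dijkstra's algorithm then finishes the job. Discard isolated vertices,
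so that $n\le 2m$, and assume $n\ge2$. Add a directed cycle through all
vertices, giving each new edge the weight $\sum_{e\in E}|w(e)|$. No simple
cycle containing a new edge is negative, and a feasible price function
remains feasible when the new edges are deleted. We may therefore assume
that $m\ge n$ and that \emph{the nonnegative edges strongly connect $V$}.
Eliminating a set preserves this property.

\subsection{Main Result}

As in~\cite{Gol95,Fin24}, negative vertices are eliminated in rounds. The
next theorem describes one round.

\begin{theorem}\label{thm:round}
  Given $G$ as above with $k\ge1$ negative vertices, a randomized algorithm
  always either correctly reports a negative cycle, or returns a nonempty
  set $X$ of negative vertices and a price function eliminating $X$. With
  high probability, it takes $\Ot(mk^{5/6})$ time in the first case and
  $\Ot(m|X|/k^{1/6})$ time in the second.
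\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:round}]
  Run rounds, reweighting after each, until a cycle is reported or no
  negative vertex remains. In the latter case the sum of the price functions
  is feasible. There are at most $n$ rounds, so with high probability all
  meet their time bounds. A round that lowers the number of negative
  vertices from $k$ to $k'$ has
  $|X|/k^{1/6}\le\sum_{i=k'+1}^{k}i^{-1/6}$. These rounds thus cost
  $\Ot(m\sum_{i\le n}i^{-1/6})=\Ot(mn^{5/6})$ in total. A final round that
  reports a cycle fits within the same bound.
\end{proof}

\paragraph{Sketch of algorithm.}
Keep a random set $A$ of about $\sqrt{k}$ negative vertices, add shortcuts
to and from a few random hubs, and try briefly to eliminate $A$. If this
fails, the attempt yields an optimal hop-limited path with a long stretch,
say from $x$ to $y$, that uses no shortcut. By optimality, that stretch is
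at least as good as going from $x$ to $y$ through any hub. Because $A$ is
random, \emph{many} negative vertices then offer a route at least as good as
the best hub. Because the hubs are random, only a \emph{small} part of the
graph offers a strictly better route, even with extra hops allowed. Copying
that small part into layers lets us eliminate all of these negative vertices
cheaply.

\paragraph{Relation to earlier proofs.}
The closest proof, and apparently the simplest so far, is that
of~\cite{HJQ25} together with the two results it imports, Lemmas 3.3 and 3.5
of~\cite{Fin24}. A round there reweights $G$ up to three times: to reduce
betweenness, to turn a ``sandwich'' into a ``remote'' set, and to eliminate
that set. Here the first stage is replaced by the exchange in
Section~\ref{sec:exchange}, and the second by the formula~\eqref{eq:price}.
These two steps are the contribution of this paper. As $G$ is now reweighted
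only at the end of a round, there is no need to freeze which edges count as
hops. The proof also needs no vertex splitting, degree reduction, restarts
or Chernoff bounds.

The other ideas are borrowed, though all are proved below. The layered graph
of Section~\ref{sec:layers} is Fineman's hop reduction
\cite[Section~7]{Fin24}. The ranking argument for Lemma~\ref{lem:sizes}(a)
and the edges to and from sampled vertices come from his betweenness
reduction \cite[Section~4]{Fin24}; he also notes the option of sampling by
degree. Shortcutting through random vertices goes back to Ullman and
Yannakakis~\cite{UY91}. Lemmas~\ref{lem:probe} and~\ref{lem:sizes}(b) adapt
Lemmas 3.1 and 4.1 of~\cite{HJQ25}, and the set $U(x,y)$ below is their weak
sandwich with the threshold $0$ replaced by the value of the best hub.
Formula~\eqref{eq:price} is a layer-dependent relative of the sandwich
prices in \cite[Lemma~3.7]{Fin24} and \cite[Lemma~2.3]{HJQ25}.

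\paragraph{Outline.}
Section~\ref{sec:prelim} sets up the basic subroutine.
Section~\ref{sec:overview} presents the algorithm and derives
Theorem~\ref{thm:round} from three lemmas, which are proved in
Sections~\ref{sec:exchange}--\ref{sec:layers}.

\section{Preliminaries}\label{sec:prelim}

An \defn{$h$-hop walk} is a walk with at most $h$ hops, counted with
repetition. In a graph $H$, let $d_H^h(a,b)$ be the least weight of an
$h$-hop walk from $a$ to $b$, or $\infty$ if there is none. The minimum is
attained even if $H$ has negative cycles, because the stretches between hops
may be taken to be simple. Let $d_H^h(S,b)=\min_{a\in S}d_H^h(a,b)$. Without
a subscript, $d^h$ refers to $G$, where it is always finite by the
simplifying assumption. Write $|H|$ for the number of vertices plus edges
of $H$.

\paragraph{Computing hop-limited distances.}
The values $\delta_i(v)=d_H^i(S,v)$, for all $v$ and all $0\le i\le h$, can
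be computed in $\Ot((h+1)|H|)$ time by a standard hybrid of Bellman--Ford
and Dijkstra~\cite{DI17}. Dijkstra's algorithm on the nonnegative edges
gives $\delta_0$. For $i\ge1$, label each $v$ with the minimum of
$\delta_{i-1}(v)$ and of $\delta_{i-1}(u)+w(u,v)$ over all hops $(u,v)$.
Then run Dijkstra's algorithm on the nonnegative edges from these labels.
Splitting a walk at its last hop shows that the result is $\delta_i$. Parent
pointers, kept for each $i$, recover a walk attaining any one value within
the same time bound. Distances to a target are computed by reversing the
edges.

\paragraph{Critical paths.}
A simple path $Q$ from $a$ to $b$ in $H$ is \defn{$h$-critical} if it has
exactly $h$ hops and
\[ w(Q)=d_H^h(a,b)<d_H^{h-1}(a,b). \]

\begin{lemma}\label{lem:probe}
  For $h\ge1$, there is a deterministic $\Ot(h|H|)$-time procedure
  $\Probe(H,h)$ that returns a feasible price function for $H$, a negative
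  cycle of $H$, or an $h$-critical path in $H$.
\end{lemma}
\begin{proof}
  Compute $\delta_i(v)=d_H^i(V(H),v)$ for $i\le h$. If
  $\delta_h=\delta_{h-1}$, then every edge $(u,v)$ satisfies
  $\delta_h(v)\le\delta_{h-1}(u)+w(u,v)=\delta_h(u)+w(u,v)$, so $\delta_h$
  is feasible.

  Otherwise take $b$ with $\delta_h(b)<\delta_{h-1}(b)$ and an $h$-hop walk
  attaining $\delta_h(b)$, say from $a$. Scan the walk, cutting out each
  cycle as it closes. If one of these cycles is negative, return it. If not,
  what remains is a simple $h$-hop path $Q$ with
  $w(Q)\le\delta_h(b)\le d_H^h(a,b)\le w(Q)$. Equality holds throughout,
  and $w(Q)<\delta_{h-1}(b)\le d_H^{h-1}(a,b)$. In particular $Q$ has
  exactly $h$ hops, so it is $h$-critical.
\end{proof}

\section{Algorithm Overview}\label{sec:overview}

Let $N$ be the set of negative vertices of $G$ and let $k=|N|$. Fix a
constant $c\ge4$, which controls the failure probability, and put
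\[ r=\lceil k^{1/6}\rceil, \qquad \ell=\lceil c\log_2 n\rceil . \]
Let $\deg(v)$ be the in-degree plus the out-degree of $v$ in $G$, and let
$\vol(S)=\sum_{v\in S}\deg(v)$. Thus $\vol(V)=2m$.

The algorithm draws a set $T$ of \defn{hubs}. Given $T$, define for each
pair $x,y\in V$
\begin{align*}
  \theta(x,y)&=\min_{z\in T}\bigl(d^{\ell+r}(x,z)+d^{\ell}(z,y)\bigr),\\
  B(x,y)&=\{v\in V : d^{\ell+r}(x,v)+d^{\ell}(v,y)<\theta(x,y)\},\\
  U(x,y)&=\{u\in N : d^{\ell}(x,u)+d^{\ell}(u,y)\le\theta(x,y)\}.
\end{align*}
So $B(x,y)$ consists of the vertices that beat every hub, and $U(x,y)$ of
the negative vertices that match or beat every hub without the $r$ extra
hops. All distances here are in the whole graph $G$. The algorithm computes
these sets for at most one pair.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1: one round of elimination.}
\begin{enumerate}
\item Draw $r\ell$ vertices independently, picking $v$ with probability
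  $\deg(v)/(2m)$, and let $T$ be the set of vertices drawn. Independently,
  choose a uniformly random $A\subseteq N$ of size $\lceil\sqrt{k}\,\rceil$.
\item Form $F$ from $G^A$ by adding, for all $z\in T$ and $v\in V$, two
  \defn{shortcuts}: an edge $(v,z)$ of weight $d^{\ell+r}(v,z)$ and an edge
  $(z,v)$ of weight $d^{\ell}(z,v)$.
\item Run $\Probe(F,(2|T|+1)\ell)$. If it finds a negative cycle, report
  that $G$ has one. If it finds a feasible price function, return that
  function and $X=A$.
\item Otherwise, use the critical path to find $x,y$ with
  $|A\cap U(x,y)|\ge\ell$ (Lemma~\ref{lem:exchange}).
\item Eliminate $X=U(x,y)$, or report a negative cycle
  (Lemma~\ref{lem:layers}).
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{The three lemmas}

The first lemma carries out step~4. It holds for every outcome of step~1.

\begin{lemma}\label{lem:exchange}
  From a $(2|T|+1)\ell$-critical path in $F$, one can find in $O(n)$ time
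  vertices $x,y$ with $|A\cap U(x,y)|\ge\ell$.
\end{lemma}

The second is the only probabilistic step. It covers all pairs at once, so
it applies to the pair found in step~4 even though that pair depends on $T$
and $A$.

\begin{lemma}\label{lem:sizes}
  With probability at least $1-2n^{2-c}$, all pairs $x,y\in V$ satisfy:
  \begin{enumerate}
  \item[(a)] $\vol(B(x,y))<2m/r$;
  \item[(b)] if $|A\cap U(x,y)|\ge\ell$, then $|U(x,y)|>\sqrt{k}/4$.
  \end{enumerate}
\end{lemma}

The third carries out step~5. The size of $B(x,y)$ affects only its running
time.

\begin{lemma}\label{lem:layers}
  Given $T$, $x$ and $y$, let $U=U(x,y)$ and $B=B(x,y)$. A deterministic
  algorithm either finds a price function eliminating $U$ or correctly
  reports that $G$ has a negative cycle, in time
  \[ \Ot\bigl(rm+(1+|U|/r)\,(m+r\vol(B))\bigr). \]
\end{lemma}

\subsection{The full algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
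  Each edge of $F$ stands for a walk in $G$ with the same ends and weight,
  so a negative cycle in $F$ implies one in $G$. Since $F$ contains $G^A$, a
  feasible price function for $F$ eliminates $A$. Hence step~3 is correct.
  Steps 4 and 5 are correct by Lemmas~\ref{lem:exchange}
  and~\ref{lem:layers}, and in both cases $X$ is nonempty.

  Step~2 makes $2|T|=\Ot(r)$ distance computations with $\Ot(r)$ hops each.
  Step~3 probes a graph of size $\Ot(rm)$ with hop limit $\Ot(r)$. Steps
  1--4 therefore take $\Ot(r^2m)=\Ot(mk^{1/3})$ time. Now assume the event
  of Lemma~\ref{lem:sizes}. By~(a), step~5 takes $\Ot(rm+m|X|/r)$ time. The
  total is $\Ot(mk^{1/3}+m|X|/k^{1/6})$, where we take $X=A$ if the round
  ends in step~3. We have $|X|>\sqrt{k}/4$, either because $X=A$ or by~(b),
  so the second term absorbs the first. Finally, $|X|\le k$ gives the bound
  for a round that reports a cycle.
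\end{proof}

\section{Finding a Pair by Exchange}\label{sec:exchange}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
  Let $Q$ be the critical path. It is simple and every shortcut touches a
  hub, so $Q$ contains at most $2|T|$ shortcuts. Deleting them leaves at
  most $2|T|+1$ subpaths. If each had fewer than $\ell$ hops, then $Q$ would
  have at most $(2|T|+1)(\ell-1)+2|T|<(2|T|+1)\ell$ hops. Hence a scan of
  $Q$ finds a subpath $P$ with no shortcut and exactly $\ell$ hops. Let $x$
  and $y$ be its first and last vertices.

  The two shortcuts $x\to z\to y$ through the best hub $z$ have total weight
  $\theta(x,y)$ and at most $2\le\ell$ hops. Exchanging $P$ for them does
  not increase the number of hops of $Q$. Since $Q$ is critical, the
  exchange cannot decrease its weight. Therefore $w(P)\le\theta(x,y)$.

  As $P$ is a simple path in $G^A$, the tails of its hops are $\ell$
  distinct vertices of $A$. Splitting $P$ at any such tail $u$ gives
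  $d^\ell(x,u)+d^\ell(u,y)\le w(P)\le\theta(x,y)$, so $u\in U(x,y)$.
\end{proof}

\section{Bounding the Two Sets}\label{sec:sizes}

\begin{proof}[Proof of Lemma~\ref{lem:sizes}]
  Fix $x,y$. We show that each of (a) and (b) fails with probability at most
  $2^{-\ell}\le n^{-c}$. A union bound over the $n^2$ pairs then gives the
  lemma.

  (a) List the vertices $v$ in nondecreasing order of
  $d^{\ell+r}(x,v)+d^\ell(v,y)$, breaking ties in a fixed way. Let $L$ be
  the shortest prefix with $\vol(L)\ge2m/r$. All $r\ell$ draws miss $L$ with
  probability at most $(1-1/r)^{r\ell}\le2^{-\ell}$. If some hub lies in
  $L$, then all of $B(x,y)$ precedes that hub. So $B(x,y)$ lies in a proper
  prefix of $L$, which has volume less than $2m/r$.

  (b) Condition on $T$. This fixes $U=U(x,y)$ and leaves $A$ uniformly
  random. Suppose $|U|\le\sqrt{k}/4$. The set $U$ has at most $|U|^\ell$
  subsets of size $\ell$, and each lies in $A$ with probability at most
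  $(|A|/k)^\ell\le(2/\sqrt{k})^\ell$. Hence
  $\Pr[\,|A\cap U|\ge\ell\,]\le2^{-\ell}$.
\end{proof}

\section{Eliminating $U$ by Hop Reduction}\label{sec:layers}

This section proves Lemma~\ref{lem:layers}. Write $\theta=\theta(x,y)$. The
plan is to build a graph in which one hop does the work of $r$ hops of
$G^U$, and then to probe it.

\paragraph{The graph $H$.}
Each $v\in B$ has $r+1$ distinct copies $v_0,\dots,v_r$. Each $v\notin B$
has a single copy, for which $v_0,\dots,v_r$ are all names. There are three
types of edges.
\begin{enumerate}
\item Each nonnegative edge $(u,v)$ of $G$ gives edges $(u_i,v_i)$ of weight
  $w(u,v)$, for $0\le i\le r$.
\item Each hop $(u,v)$ with $u\in U$ gives edges $(u_i,v_{i+1})$ of weight
  $w(u,v)$, for $0\le i<r$.
\item Each $v\in B$ gives a cycle $v_0\to v_1\to\dots\to v_r\to v_0$ of
  zero-weight edges. Its last edge $(v_r,v_0)$ is a \defn{reset edge}.
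\end{enumerate}
If an edge of $G$ has neither end in $B$, its copies coincide and we create
only one. Thus $|H|=O(m+r\vol(B))$.

\paragraph{The prices.}
Define
\begin{equation}\label{eq:price}
  p(v_i)=\min\bigl\{\,d^{\ell+i}(x,v),\ \ \theta-d^\ell(v,y)\,\bigr\}.
\end{equation}
Since $d^{\ell+r}\le d^{\ell+i}\le d^{\ell}$, the definitions of $B$ and $U$
give two facts, valid for every $i$.
\begin{itemize}
\item If $v\notin B$, the second term attains the minimum. So $p(v_i)$ does
  not depend on $i$, and $p$ is well defined on $H$.
\item If $v\in U$, the first term attains the minimum.
\end{itemize}

\begin{lemma}\label{lem:reset}
  Every negative edge of $H_p$ is a reset edge.
\end{lemma}
\begin{proof}
  For type~1, appending or prepending the nonnegative edge $(u,v)$ to a walk
  gives $d^{\ell+i}(x,v)\le d^{\ell+i}(x,u)+w(u,v)$ and
  $\theta-d^\ell(v,y)\le\theta-d^\ell(u,y)+w(u,v)$. Taking minima,
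  $p(v_i)\le p(u_i)+w(u,v)$. For type~2 we have $u\in U$, so
  \[ p(v_{i+1})\le d^{\ell+i+1}(x,v)\le d^{\ell+i}(x,u)+w(u,v)
     =p(u_i)+w(u,v). \]
  For type~3, formula~\eqref{eq:price} gives $p(v_{i+1})\le p(v_i)$ whenever
  $i<r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layers}]
  One distance computation from $x$ and one to $y$ determine $\theta$, $U$,
  $B$ and $p$ in $\Ot(rm)$ time. Build $H_p$ and run $\Probe(H_p,h)$ with
  $h=\lfloor|U|/r\rfloor+3$. This meets the stated time bound.

  Suppose the probe returns a feasible $\psi$. Then $p+\psi$ is feasible for
  $H$. It cannot increase along a zero-weight edge, so it is constant on
  each cycle of type~3. Hence $\phi(v)=(p+\psi)(v_i)$ does not depend on
  $i$. Every edge of $G^U$ has a copy in $H$, so $\phi$ eliminates $U$.

  In the other two cases, report a negative cycle. To justify this, assume
  that $G$ has none. Dropping subscripts and edges of type~3 projects any
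  walk in $H$ to a walk in $G^U$ of the same weight. So neither $H$ nor
  $H_p$ has a negative cycle, and it remains to rule out an $h$-critical
  path in $H_p$.

  Let $Q$ be any path in $H$, say from $a_i$ to $b_j$. Project it to $G^U$
  and cut out cycles. This gives a simple $a$-to-$b$ path $P$ with
  $w(P)\le w(Q)$ and at most $|U|$ hops. Lift $P$ back to $H$ as follows.
  First move from $a_i$ to $a_0$. Then follow $P$, raising the subscript at
  each hop of $P$, and move from $v_r$ to $v_0$ whenever the subscript
  reaches $r$. On reaching a copy of $b$, move to $b_j$. Each move between
  copies of a vertex $v$ follows the cycle of type~3 if $v\in B$, and stays
  in place otherwise. It thus has weight zero and uses at most one reset
  edge. There are at most $\lfloor|U|/r\rfloor+2=h-1$ moves.

  The lifted walk has the same ends as $Q$ and is no heavier in $H$, so it
  is no heavier in $H_p$. By Lemma~\ref{lem:reset}, it has at most $h-1$
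  hops in $H_p$. Therefore $Q$ is not $h$-critical in $H_p$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bel58} R.~Bellman. On a routing problem.
  \emph{Quarterly of Applied Mathematics}, 16(1):87--90, 1958.

\bibitem{BNW22} A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen.
  Negative-weight single-source shortest paths in near-linear time.
  In \emph{FOCS}, 2022. arXiv:2203.03456.

\bibitem{Dij59} E.~W. Dijkstra. A note on two problems in connexion with
  graphs. \emph{Numerische Mathematik}, 1:269--271, 1959.

\bibitem{DI17} Y.~Dinitz and R.~Itzhak. Hybrid Bellman--Ford--Dijkstra
  algorithm. \emph{Journal of Discrete Algorithms}, 42:35--44, 2017.

\bibitem{Fin24} J.~T. Fineman. Single-source shortest paths with negative
  real weights in $\Ot(mn^{8/9})$ time. In \emph{STOC}, 2024.
  arXiv:2311.02520.

\bibitem{For56} L.~R. Ford, Jr. Network flow theory. Paper P-923, RAND
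  Corporation, 1956.

\bibitem{Gol95} A.~V. Goldberg. Scaling algorithms for the shortest paths
  problem. \emph{SIAM Journal on Computing}, 24(3):494--504, 1995.

\bibitem{HLLZ26} I.~M. Hair, G.~Z. Li, J.~Li, and J.~Zhang. Bellman-Ford in
  almost-linear time. arXiv:2607.19346, 2026.

\bibitem{HJQ25} Y.~Huang, P.~Jin, and K.~Quanrud. Faster single-source
  shortest paths with negative real weights via proper hop distance.
  In \emph{SODA}, 2025. arXiv:2407.04872.

\bibitem{HJQ26} Y.~Huang, P.~Jin, and K.~Quanrud. Faster negative length
  shortest paths by bootstrapping hop reducers. In \emph{SODA}, 2026.
  arXiv:2506.00428.

\bibitem{Joh77} D.~B. Johnson. Efficient algorithms for shortest paths in
  sparse networks. \emph{Journal of the ACM}, 24(1):1--13, 1977.

\bibitem{KS26} S.~Khanna and J.~Song. An $n^{2+o(1)}$ time algorithm for
  single-source negative weight shortest paths. arXiv:2602.16638, 2026.

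\bibitem{LLRZ25} G.~Z. Li, J.~Li, S.~Rao, and J.~Zhang. Shortcutting for
  negative-weight shortest paths. arXiv:2511.12714, 2025.

\bibitem{LLZ26} G.~Z. Li, J.~Li, and J.~Zhang. Bellman-Ford in almost-linear
  time for dense graphs. arXiv:2602.16153, 2026.

\bibitem{QT25} K.~Quanrud and N.~Tajkhorshid. From hop reduction to
  sparsification for negative length shortest paths. arXiv:2511.18253, 2025.

\bibitem{UY91} J.~D. Ullman and M.~Yannakakis. High-probability parallel
  transitive-closure algorithms. \emph{SIAM Journal on Computing},
  20(1):100--125, 1991.

\end{thebibliography}
\end{document}
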